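# CM liftings of K3 surfaces as fixed points of isogenies and the Tate conjecture for their squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ito, Ito and Koshikawa proved that K3 surfaces of finite height over finite fields have CM liftings, and that the square of any K3 surface over a finite field satisfies the Tate conjecture. We give short proofs of both theorems, and of their refinement for actions of tori, in every characteristic. A self-isogeny of degree prime to $p$ acts on the deformation space of the surface. For a general self-isogeny the fixed locus is finite modulo $p$, so it has a point in characteristic $0$ by a dimension count. This point is a CM lifting. No $p$-adic Hodge theory is used.

## 1. Introduction

In [IIK], Ito, Ito and Koshikawa used integral models of Shimura varieties and integral $p$-adic Hodge theory to prove three results on K3 surfaces over finite fields:

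1. the existence of CM liftings in finite height (Theorem 1.1);
2. the Tate conjecture for the square (Theorem 1.3);
3. the existence of liftings compatible with a maximal torus of Kisin's group (Theorem 1.5).

We reprove these results by working directly with the deformation space of the surface. The argument is the same in all characteristics, including $2$ and $3$.

### 1.1. CM liftings of K3 surfaces of finite height

A complex projective K3 surface has *CM* if the Mumford–Tate group of its second cohomology is commutative. A *CM lifting* of a K3 surface $X$ over $\mathbb F_q$ is a K3 surface over a ring $\mathcal O_{L,(v)}$, where $L$ is a number field and $v$ has residue field $\mathbb F_q$, whose special fiber is $X$ and whose generic fiber has CM for every embedding $L\hookrightarrow\mathbb C$.

**Theorem 1.1** (see Corollary 5.2). *If $X$ is a K3 surface of finite height over $\mathbb F_q$, then $X_{\mathbb F_{q^m}}$ has a CM lifting for some $m\ge1$.*

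**Remark 1.2.** This is [IIK, Theorem 1.1]. The proof there uses the comparison theorems of Bhatt–Morrow–Scholze, or the theory of Nygaard–Ogus [NO] when $p\ge5$, together with Kisin's version of Tate's theorem [Ki]. Under restrictions on $p$, Yang [Y1] deduced the theorem from Kisin's CM liftings up to isogeny. We use none of these results.

### 1.2. The Tate conjecture for squares of K3 surfaces

Put $k=\overline{\mathbb F}_q$.

**Theorem 1.3** (see Section 6). *Let $X$ be any K3 surface over $\mathbb F_q$. For all $i$ and all primes $\ell\ne p$, the cycle class maps*
$$Z^i(X\times X)\otimes\mathbb Q_\ell\to H^{2i}_{\text{ét}}((X\times X)_k,\mathbb Q_\ell(i))^{\operatorname{Gal}(k/\mathbb F_q)},$$
$$Z^i(X\times X)\otimes\mathbb Q_p\to H^{2i}_{\rm cris}(X\times X/W(\mathbb F_q))^{\varphi=p^i}\otimes\mathbb Q$$
*are surjective.*

**Remark 1.4.** This is [IIK, Theorem 1.5]. For $p\ge5$, Yang [Y2] found a second proof, based on twisted derived equivalences. It assumes the Tate conjecture for divisors, and it uses Kuga–Satake abelian varieties in characteristic $p$ to show that a group of isogenies is reductive. In finite height we need neither, and the Tate conjecture for divisors is a by-product. We quote that conjecture only for supersingular surfaces.

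### 1.3. Liftings compatible with the action of tori

Let $(X,\mathscr L)$ be a primitively quasi-polarized K3 surface of finite height over $\mathbb F_q$. Let $I$ be the $\mathbb Q$-group attached to it in [IIK, Definition 8.1], following Kisin. We recall it in Section 7.

**Theorem 1.5** (see Section 7). *For every maximal torus $T\subset I$ over $\mathbb Q$, the pair $(X,\mathscr L)_k$ lifts to a quasi-polarized K3 surface $\mathcal X$ over the ring of integers of a finite extension $E'$ of $W(k)[1/p]$ such that, for each embedding $E'\hookrightarrow\mathbb C$:*

1. *$\mathcal X_{\mathbb C}$ has CM.*
2. *There is a $\mathbb Q$-homomorphism $T\to\mathrm{SO}(P_B)$, where $P_B$ is the primitive part of $H^2(\mathcal X_{\mathbb C},\mathbb Q(1))$.*
3. *For every prime $\ell'\ne p$, it induces the given action of $T(\mathbb Q_{\ell'})$ on the primitive $\ell'$-adic cohomology of $X_k$.*
4. *$T(\mathbb Q)$ preserves the Hodge structure of $P_B$.*

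This is [IIK, Theorem 1.7].

### 1.4. Outline of the proofs

Moduli spaces of twisted bundles of prime rank $\ell\neq p$ give isogenies between K3 surfaces, and these isogenies extend over deformation spaces. The self-isogenies of $X$ form a discrete cocompact subgroup $\Gamma$ of an $\ell$-adic group. By Poincaré recurrence, $\Gamma$ spans the transcendental Tate classes on $X\times X$, and it contains an element $\gamma$ with distinct eigenvalues on the transcendental part.

The element $\gamma$ acts on a deformation ring $W(\mathbb F_q)[[t_1,\dots,t_r]]$. Its fixed locus is defined by $r$ equations, so it has dimension at least $1$. A slope argument shows that it contains no curve in characteristic $p$. It therefore has a point in characteristic $0$, and there $\gamma$ forces the Mumford–Tate group to be commutative.

Several ingredients come from earlier work.

- Finiteness over $\mathbb F_q$ as a source of cycles goes back to Tate [Ta], and was combined with twisted sheaves in [LMS].
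- Isogenies were built from twisted sheaves by Huybrechts [H2] and Bragg–Yang [BY]. Proposition 3.4 and the cocompactness of $\Gamma$ adapt arguments of [BY] and [Y2].
- Lemma 4.2 is Selberg's recurrence lemma.
- Lifting by counting equations is familiar from Deuring's lifting theorem and from [De].

To our knowledge, the new points are the fixed point argument, with the rigidity statement behind it, and the use of discreteness in place of the Kuga–Satake construction.

### 1.5. Outline of this paper

Section 2 proves the rigidity statement. Sections 3 and 4 construct the isogenies and study $\Gamma$. Sections 5, 6 and 7 prove Theorems 1.1, 1.3 and 1.5. The Kuga–Satake morphism appears only in Section 7, where it is needed to define $I$.

### 1.6. Notation

We put $W=W(\mathbb F_q)$. For a K3 surface $Y$ over $\mathbb F_q$, put $\Lambda_Y=H^2_{\text{ét}}(Y_k,\mathbb Z_\ell(1))$ and $H_Y=\Lambda_Y[1/\ell]$, and let $F$ be the geometric Frobenius. We use the following standard facts.

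- Characteristic polynomials of Frobenius are rational and are the same in $\ell$-adic and crystalline cohomology [KM]. The same holds for traces of algebraic correspondences on $H^2$ of a K3 surface, by the Lefschetz formula.
- $Y$ has finite height if and only if some eigenvalue of $F$ on $H_Y$ is not a root of unity.
- $F$ is semisimple on $H_Y$ [De, Corollaire 1.10]. Deligne's proof uses the classical Kuga–Satake construction in characteristic $0$.

## 2. $F$-crystals and deformations of K3 surfaces

In this section we show that a K3 surface of finite height with a sufficiently general endomorphism of its cohomology cannot move in characteristic $p$.

### 2.1. The Hodge–Newton decomposition

Let $Y$ be a K3 surface of height $h<\infty$ over an algebraically closed field $\kappa\supset k$, and put $M=H^2_{\rm cris}(Y/W(\kappa))$. By [Ka, Theorem 1.6.1],
$$M=M_-\oplus M_0\oplus M_+ ,$$
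with ranks $h,\ 22-2h,\ h$ and slopes $1-1/h,\ 1,\ 1+1/h$. The summands $M_-$ and $M_+$ are dual to each other, and
$$pM_-\subset\varphi M_-,\qquad \varphi M_0=pM_0,\qquad \varphi M_+\subset pM_+ .$$
By Mazur's theorem [BO, Theorem 8.26], the Hodge filtration $\mathrm{Fil}^i$ on $M/pM$ is the image of $\varphi^{-1}(p^iM)$.

**Lemma 2.1.**

1. *The map $c_1\colon\operatorname{Pic}(Y)\otimes\kappa\to H^1(Y,\Omega^1)$ is injective.*
2. *If $M[1/p]=V\otimes_{W(k)}W(\kappa)$ for an $F$-isocrystal $V$ over $k$, then $M=(M\cap V)\otimes_{W(k)}W(\kappa)$.*

*Proof.* (1) The map $\operatorname{Pic}(Y)/p\to M/pM$ is injective [Og, Corollary 1.4]. Chern classes lie in $M^{\varphi=p}$, which is a $\mathbb Z_p$-form of $M_0$. So $\operatorname{Pic}(Y)\otimes\kappa$ injects into $M_0/pM_0$. By Mazur's theorem, $M_0/pM_0\subset\mathrm{Fil}^1$ and $\mathrm{Fil}^2\subset M_+/pM_+$. Hence it injects into $\mathrm{Fil}^1/\mathrm{Fil}^2$.

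(2) By Dieudonné–Manin, morphisms between isocrystals over $k$ do not change on extension to $\kappa$. Thus $M^{\varphi=p}\subset V$, and the cup product is defined on $V$. By duality, it remains to show that $M_+$ is spanned by elements of $V$.

The part of $V$ of slope $1+1/h$ contains elements $e_i$ $(i\in\mathbb Z)$ with $\varphi e_i=pe_{i+1}$ and $e_{i+h}=pe_i$, any $h$ consecutive ones forming a basis. Each nonzero $x\in M_+$ has a unique expansion $\sum_{i\ge n}[a_i]e_i$ with $a_i\in\kappa$ and $a_n\ne0$. Choose $x$ with $n$ minimal. Then $M_+\subset\langle e_n,\dots,e_{n+h-1}\rangle$. For $0\le j<h$, the element $(p^{-1}\varphi)^jx$ lies in $M_+$ and its expansion starts at $e_{n+j}$. So the inclusion is an equality. ∎

### 2.2. Deformation spaces

Let $Y$ be a K3 surface of finite height over $\mathbb F_q$ with $\operatorname{Pic}(Y)=\operatorname{Pic}(Y_k)$. Let $S$ be a complete noetherian local $W$-algebra with residue field $\mathbb F_q$. A *deformation* of $Y$ over $S$ will mean a projective K3 surface over $S$, with closed fiber identified with $Y$, *to which every line bundle on $Y$ extends*.

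The universal formal deformation of the surface $Y$ has ring $W[[t_1,\dots,t_{20}]]$. Each line bundle imposes one equation, whose linear part is the cup product with its Chern class [De, §1]. For a basis of $\operatorname{Pic}(Y)$ these linear parts are independent, by Lemma 2.1(1). By Grothendieck's existence theorem, there is therefore a universal deformation in our sense over a ring
$$R_Y\cong W[[t_1,\dots,t_r]],\qquad r=20-\operatorname{rank}\operatorname{Pic}(Y).$$
This is well known; see [LM, §4].

### 2.3. Rigidity

**Proposition 2.2.** *Let $R_Y\to k[[t]]$ be a local $W$-homomorphism and $\mathcal Y$ the resulting family. Put $A=W(k)[[t]]$ and $\mathcal H=H^2_{\rm cris}(\mathcal Y/A)$. Suppose that the $F$-isocrystal $\mathcal H[1/p]$ has an endomorphism $\gamma$ with characteristic polynomial $P_1P_2$, where*

- *$P_1,P_2\in\mathbb Q[x]$ are coprime and $P_2$ is separable;*
- *$\ker P_1(\gamma)$ has only the slope $1$ at $t=0$.*

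*Then the image of $R_Y$ lies in $k[[t^p]]$.*

*Proof.* We first show that $\mathcal H[1/p]$ is constant. It is the direct sum of $\ker P_1(\gamma)$ and the isocrystals $D_Q=\ker Q(\gamma)$, where $Q$ runs over the irreducible factors of $P_2$ in $\mathbb Q_p[x]$.

At a geometric point, the characteristic polynomial of $\gamma$ on an isoclinic summand of $D_Q$ lies in $\mathbb Q_p[x]$ and divides $Q$. So $D_Q$ is isoclinic at both points of $\operatorname{Spec}k[[t]]$. Its slope is the same at both, because the determinant of its Frobenius is a power of $p$ times a unit of $A$.

Let $h$ be the height of $Y$. The slopes $1\pm1/h$ occur in $\bigoplus D_Q$ with multiplicity $h$ at the closed point, hence also at the generic point. So the generic fiber has height $h$, and $\ker P_1(\gamma)$ has only the slope $1$ there too.

An $F$-crystal over $k[[t]]$ with a single slope, the same at both points, is isogenous to a constant one [Ka, Theorem 2.7.1]. Applying this to each summand gives $\mathcal H[1/p]=V\otimes_{W(k)}A$, where $V$ is the space of horizontal sections.

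Next we show that $\mathcal H$ itself is constant. Let $\kappa$ be an algebraic closure of $k((t))$, and embed $A$ in $W(\kappa)$ by $t\mapsto[t]$. Lemma 2.1(2), applied to $\mathcal Y_\kappa$, gives a lattice $N\subset V$ with $\mathcal H\otimes W(\kappa)=N\otimes W(\kappa)$. Since $A[1/p]\cap W(\kappa)=A$, we get $\mathcal H=N\otimes A$.

By Mazur's theorem, the line $\mathrm{Fil}^2\subset H^2_{\rm dR}(\mathcal Y_\kappa)$ is spanned by the image of $\varphi^{-1}(p^2N)$, which consists of horizontal sections. So the Gauss–Manin map $\mathrm{Fil}^2\to\mathrm{Fil}^1/\mathrm{Fil}^2$ along $d/dt$ is zero. This map is the cup product with the Kodaira–Spencer class, and contraction with the $2$-form identifies the tangent bundle with $\Omega^1$. Hence the Kodaira–Spencer class vanishes. By universality, $d/dt$ kills the image of $R_Y$. ∎

## 3. Isogenies of K3 surfaces

From here on, $X$ is a K3 surface of finite height over $\mathbb F_q$, unless stated otherwise. All three theorems allow us to enlarge $\mathbb F_q$; for Theorem 1.3, see Lemma 6.1.

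### 3.1. The choice of $\ell$

Enlarge $\mathbb F_q$ so that no ratio of distinct eigenvalues of $F$ is a root of unity. Since $1$ is an eigenvalue, no other eigenvalue is a root of unity.

Choose an odd prime $\ell\ne p$ such that the distinct eigenvalues lie in $\mathbb Z_\ell$ and remain distinct modulo $\ell$. By Chebotarev's theorem such primes exist, and we may also require $\ell$ to split completely in any given number field. Then $\Lambda_X$ is the direct sum of its eigenlattices. Finally, enlarge $\mathbb F_q$ again so that $F\equiv1\pmod\ell$. This does not change the eigenlattices.

Let $\mathscr C$ be the class of K3 surfaces $Y$ over $\mathbb F_q$ for which there is an $F$-equivariant isometry $\Lambda_Y\cong\Lambda_X$. Such a $Y$ has finite height, and
$$\Lambda_Y=\bigoplus_\alpha\Lambda_{Y,\alpha},\qquad \operatorname{Pic}(Y)=\operatorname{Pic}(Y_k)\subset\Lambda_{Y,1},$$
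where $\alpha$ runs over the eigenvalues of $F$. The lattice $\Lambda_{Y,\alpha}$ is dual to $\Lambda_{Y,1/\alpha}$ and orthogonal to all the other eigenlattices.

Let $C_Y$ be the group of isometries of $H_Y$ that commute with $F$ and are trivial on $H_{Y,1}$. It is a product of groups $\mathrm{GL}(H_{Y,\alpha})$, one for each pair $\{\alpha,1/\alpha\}$ with $\alpha\ne1$.

### 3.2. Moduli spaces of twisted sheaves

We need the following special case of results of Lieblich and Yoshioka.

**Theorem 3.1** (Lieblich, Yoshioka). *Let $\mathcal Y$ be a projective K3 surface over a complete noetherian local ring $S$ in which the odd prime $\ell$ is invertible. Let $\mathcal G\to\mathcal Y$ be a $\mu_\ell$-gerbe whose Brauer class is nonzero on every geometric fiber. Let $\mathcal M$ be the stack of torsion-free $\mathcal G$-twisted sheaves $E$ of rank $\ell$, with trivialized determinant and $\chi(E,E)=0$.*

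1. *$\mathcal M$ is a $\mu_\ell$-gerbe over a smooth proper algebraic space $\mathcal Y'$ over $S$, and the universal sheaf $\mathcal E$ is locally free.*
2. *Suppose that $S=\mathbb C$ and that the class of $\mathcal G$ is the reduction of $b\in H^2(\mathcal Y,\mathbb Z)$ with $b^2\in2\ell^2\mathbb Z$. Then $\mathcal Y'$ is a K3 surface, and $\operatorname{ch}_2(\mathcal E)$ induces an isometry*
$$\{x\in H^2(\mathcal Y,\mathbb Z):(x,b)\in\ell\mathbb Z\}+\mathbb Z\,b/\ell\ \xrightarrow{\ \sim\ }\ H^2(\mathcal Y',\mathbb Z).$$

*Proof.* We explain how to read this off from the references.

(1) On each geometric fiber, the rank of a twisted sheaf is divisible by $\ell$, as one sees from its determinant. So every $E$ as above is stable, for any polarization. The stack of semistable twisted sheaves with fixed invariants is algebraic and of finite type, and it satisfies Langton's valuative criterion [Li, §2.3]. As all objects are stable, $\mathcal M$ is a $\mu_\ell$-gerbe over a proper algebraic space. See also [LMS, Proposition 3.4.1].

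Obstructions lie in the traceless part of $\operatorname{Ext}^2(E,E)$, which vanishes by Serre duality. This gives smoothness. If $E$ has colength $n$ in $E^{\vee\vee}$, then $2\ell n=\chi(E^{\vee\vee},E^{\vee\vee})\le2$, so $n=0$.

(2) Put $B=b/\ell$. The twisted Mukai vector of $E$ is $v=\ell e^B=(\ell,b,b^2/2\ell)$, which is primitive and isotropic. For such a vector, the moduli space is a K3 surface, and the Mukai homomorphism is an isometry $v^\perp/\mathbb Zv\cong H^2(\mathcal Y',\mathbb Z)$ [Yo, Theorems 3.16 and 3.19].

A vector $(a,x,s)$ lies in $v^\perp$ exactly when $(x,b)=\ell s+ab^2/2\ell$. So $(a,x,s)\mapsto x-aB$ identifies $v^\perp/\mathbb Zv$ with the stated lattice. Since $c_1(\mathcal E)=0$, the Mukai homomorphism becomes $\pm\operatorname{ch}_2(\mathcal E)_*$. ∎

### 3.3. Isogenies over deformation spaces

A *correspondence* between K3 surfaces $\mathcal Y,\mathcal Y'$ over $S$ will mean a polynomial of degree $2$, with coefficients in $\mathbb Z[1/\ell]$, in Chern classes of vector bundles on $\mathcal Y\times_S\mathcal Y'$. It acts on $H^2$ in $\ell$-adic, Betti and crystalline cohomology, compatibly with base change and specialization.

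**Definition 3.2.** Let $Y,Y'\in\mathscr C$. An isometry $f\colon H_Y\to H_{Y'}$ with $f(\Lambda_{Y,1})=\Lambda_{Y',1}$ is an *elementary isogeny* if it is induced by a correspondence between the universal deformation of $Y$ and some deformation of $Y'$ over $R_Y$. An *isogeny* $Y\to Y'$ is a composite of elementary isogenies.

An isogeny $f$ commutes with $F$ and has the following properties.

**(a)** *For every deformation of $Y$ over $S$, there is a deformation of $Y'$ over $S$ joined to it by a chain of correspondences that specializes to $f$.* This follows by pulling back the elementary steps one at a time.

**(b)** *$f(\operatorname{Pic}Y)=\operatorname{Pic}Y'$.* Indeed, $f$ and its transpose $f^{-1}$ are induced by $\mathbb Z[1/\ell]$-cycles on $Y\times Y'$, and $\operatorname{Pic}Y=(\operatorname{Pic}Y)[1/\ell]\cap\Lambda_{Y,1}$ by the Kummer sequence.

**(c)** *If $\xi$ is ample on $Y$, there is an isogeny $w\colon Y'\to Y'$ preserving $\Lambda_{Y'}$ such that $wf(\xi)$ is ample.* To see this, note that isomorphisms, $-1$, and reflections in $(-2)$-classes $\delta$ are elementary isogenies. They are given by the correspondences $\pm\Delta$ and $\Delta+\delta\times\delta$. By (b), $f(\xi)$ has positive square and is orthogonal to no $(-2)$-class. So a sign and a product of reflections move it into the ample cone [H1, Chapter 8, §2].

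The next lemma realizes Kneser's neighbor lattices geometrically.

**Lemma 3.3.** *Let $Y\in\mathscr C$, and let $e\in\Lambda_{Y,\alpha}$ be primitive, with $\alpha\ne1$. There is an elementary isogeny $f\colon Y\to Y'$ with*
$$f^{-1}(\Lambda_{Y'})=\{x\in\Lambda_Y:(x,e)\in\ell\mathbb Z_\ell\}+\mathbb Z_\ell\,e/\ell .$$

*Proof.* Let $\mathcal Y$ be the universal deformation. Since $F\equiv1\pmod\ell$, the class of $e$ in $H^2(Y_k,\mu_\ell)$ is Galois invariant. By the Hochschild–Serre spectral sequence and proper base change, it comes from a $\mu_\ell$-gerbe on $\mathcal Y$. The Picard group of each geometric fiber specializes into $\Lambda_{Y,1}$, and $e\notin\Lambda_{Y,1}+\ell\Lambda_Y$. So the Brauer class is nonzero on every geometric fiber. Theorem 3.1(1) gives $\mathcal Y'$ over $R_Y$; let $Y'$ be its closed fiber.

Choose homomorphisms $R_Y\to W\hookrightarrow\mathbb C$ and a class $b\in H^2(\mathcal Y_{\mathbb C},\mathbb Z)$ with $b\equiv e\pmod{\ell^2}$. Since $e^2=0$, $b^2$ is even and $\ell$ is odd, we have $b^2\in2\ell^2\mathbb Z$. So $\mathcal Y'_{\mathbb C}$ is a K3 surface. By specialization, $Y'$ is geometrically connected, has trivial canonical bundle, and has $\chi(\mathcal O)=2$. Hence it is a K3 surface.

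As in [H2], we untwist by a tensor power. The bundle $\mathcal E^{\otimes\ell}$ descends to a vector bundle $\mathcal V$ on $\mathcal Y\times_{R_Y}\mathcal Y'$, with
$$c_1(\mathcal V)=0,\qquad c_2(\mathcal V)=-\ell^\ell\operatorname{ch}_2(\mathcal E).$$
Let $f\colon H_Y\to H_{Y'}$ be induced by $-\ell^{-\ell}c_2(\mathcal V)$. By Theorem 3.1(2) and specialization, $f$ is an isometry and $f^{-1}(\Lambda_{Y'})$ is the stated lattice. This lattice arises from $\Lambda_Y$ by enlarging $\Lambda_{Y,\alpha}$ and shrinking its dual. So $Y'\in\mathscr C$ and $f(\Lambda_{Y,1})=\Lambda_{Y',1}$. The proof of (b) now gives $f(\operatorname{Pic}Y)=\operatorname{Pic}Y'$.

It remains to extend line bundles from $Y'$ to $\mathcal Y'$. For $L\in\operatorname{Pic}\mathcal Y=\operatorname{Pic}Y$, the line bundle
$$\det R\mathrm{pr}_{2*}(\mathcal V\otimes\mathrm{pr}_1^*L)\otimes(\det R\mathrm{pr}_{2*}\mathcal V)^{-1}$$
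on $\mathcal Y'$ has class $\ell^\ell f(L)$ on $Y'$, by Grothendieck–Riemann–Roch. So the $\ell^\ell$-th power of every line bundle on $Y'$ extends. Infinitesimal extensions are unique, and their obstructions are additive and killed by $p$. Hence every line bundle on $Y'$ extends. In particular, $\mathcal Y'$ is projective. ∎

**Proposition 3.4.** *Let $Y\in\mathscr C$, and let $\xi$ be ample on $Y$.*

1. *For $g\in C_Y$, there is an isogeny $f\colon Y\to Y'$ such that $f(g\Lambda_Y)=\Lambda_{Y'}$ and $f(\xi)$ is ample.*
2. *If $f\colon Y\to Y'$ is an isogeny, $f(\Lambda_Y)=\Lambda_{Y'}$, and $f(\xi)$ is ample, then $f$ is induced by an isomorphism over $\mathbb F_q$.*
3. *The inverse of an isogeny is an isogeny.*

*Proof.* (1) Lemma 3.3 enlarges any eigenlattice with $\alpha\neq1$ to any given overlattice of index $\ell$, and shrinks the dual eigenlattice accordingly. Finitely many such steps lead from $\Lambda_Y$ to $g\Lambda_Y$. Then apply (c).

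(2) By (a), there are deformations $\mathcal Y,\mathcal Y'$ over $W$ and a chain of correspondences over $W$ lifting $f$. Embed $W$ in $\mathbb C$. The chain induces a Hodge isometry on $H^2(-,\mathbb Z[1/\ell])$. By hypothesis, this isometry is integral at $\ell$ and sends an ample class to an ample class. By the global Torelli theorem, it comes from a unique isomorphism $\mathcal Y_{\mathbb C}\cong\mathcal Y'_{\mathbb C}$.

The correspondences are defined over $W$, so by uniqueness this isomorphism descends to $W[1/p]$. It respects polarizations and the special fibers are not ruled. So it extends over $W$, by the theorem of Matsusaka–Mumford [MM]. Its special fiber induces $f$.

(3) Let $f\colon Y\to Y'$ be an isogeny. The lattice $f(\Lambda_Y)$ is self-dual, is the sum of its eigenlattices, and has $\Lambda_{Y',1}$ as its fixed part. So it equals $g\Lambda_{Y'}$ for some $g\in C_{Y'}$. By (1) and (c), there is an isogeny $f'\colon Y'\to Y''$ such that $f'f$ satisfies the hypotheses of (2). Thus $f'f$ is induced by an isomorphism $\iota$, and $f^{-1}=\iota^{-1}f'$. ∎

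## 4. The group of self-isogenies

In this section we show that $X$ has many self-isogenies. We drop the subscript $X$ from $\Lambda$, $H$ and $C$, and put $U=\bigoplus_{\alpha\ne1}H_\alpha$. Since $X$ has finite height, $U\ne0$.

Fix a primitive ample class $\xi$ on $X$. Let $\Gamma$ be the group of isogenies $X\to X$ that fix $\xi$. It is a subgroup of
$$G=\mathrm O(\Lambda_1)\times C .$$
Let $K\subset G$ be the stabilizer of $\Lambda$, and put $K_j=\{u\in K:u\equiv1\bmod\ell^j\}$. These are compact open subgroups.

**Proposition 4.1.** *The subgroup $\Gamma$ is discrete and cocompact in $G$.*

*Proof.* By Proposition 3.4(2), $\Gamma\cap K$ comes from the finite group $\operatorname{Aut}(X,\xi)$. So $\Gamma$ is discrete.

For $g\in C$, choose $f_g\colon X\to Y_g$ as in Proposition 3.4(1). Polarized K3 surfaces of degree $\xi^2$ form a bounded family ([MM], [Ri, §4.3]). So the pairs $(Y_g,f_g(\xi))$ fall into finitely many isomorphism classes over $\mathbb F_q$. If $\iota$ is an isomorphism between the pairs attached to $g$ and $g'$, then $f_{g'}^{-1}\iota f_g\in\Gamma$ maps $g\Lambda$ onto $g'\Lambda$. Thus $g'\in\Gamma gK$. Since $G=CK$, the set $\Gamma\backslash G/K$ is finite. ∎

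**Lemma 4.2.** *For $g\in C$ and $j\ge1$, there is $n\ge j$ with $\Gamma\cap K_jg^nK_j\ne\emptyset$.*

*Proof.* By Proposition 4.1, $\Gamma\backslash G$ carries a finite $G$-invariant measure. The images of the sets $K_jg^{ij}$ $(i\ge0)$ all have the same positive measure, so two of them meet. ∎

For $\gamma\in\Gamma$, let $P_1$ and $P_2$ be its characteristic polynomials on $H_1$ and on $U$. We call $\gamma$ *regular* if $P_2$ is separable and prime to $P_1$.

**Corollary 4.3.**

1. *The $\mathbb Q_\ell$-span of $\Gamma$ in $\operatorname{End}(H)$ contains $\operatorname{End}(H_\alpha)$ for every $\alpha\ne1$.*
2. *The group $\Gamma$ contains a regular element.*

*Proof.* (1) Take $e\in H_\alpha$ and $e^*\in H_{1/\alpha}$ with $(e,e^*)=1$. Let $g\in C$ multiply $e$ by $\ell^{-1}$, multiply $e^*$ by $\ell$, and fix their orthogonal complement. Lemma 4.2 gives $\gamma_j=u_jg^{n_j}u_j'\in\Gamma$ with $u_j,u'_j\in K_j$ and $n_j\geq j$. As $j\to\infty$, the operators $\ell^{n_j}\gamma_j$ converge to the projector $x\mapsto(x,e^*)e$. The span of $\Gamma$ is closed, and these projectors span $\operatorname{End}(H_\alpha)$.

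(2) Choose a hyperbolic basis $e_1,e_1^*,\dots,e_s,e_s^*$ of $\Lambda\cap U$ consisting of eigenvectors of $F$. Define $g\in C$ by $ge_i=\ell^ie_i$ and $ge_i^*=\ell^{-i}e_i^*$. By Lemma 4.2, some $\gamma\in\Gamma$ is conjugate in $G$ to $g^nu$ with $n\geq 1$ and $u\in K_1$.

The principal minors of $u|_U$ are units. So among the principal minors of $g^nu|_U$ of a given size, exactly one has least valuation, and $g^nu|_U$ has the same Newton polygon as $g^n|_U$. Thus the roots of $P_2$ have distinct nonzero valuations. The roots of $P_1$ are units. ∎

## 5. Construction of CM liftings

We now lift a regular element of $\Gamma$ to characteristic $0$.

**Theorem 5.1.** *Let $\gamma\in\Gamma$ be regular. There are a finite extension $E$ of $W[1/p]$ and a local $W$-homomorphism $R_X\to\mathcal O_E$ such that the resulting lifting $\mathcal X$ has the following properties for every embedding $E\hookrightarrow\mathbb C$.*

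1. *Under $H^2(\mathcal X_{\mathbb C},\mathbb Q(1))\otimes\mathbb Q_\ell\cong H$, the element $\gamma$ is an automorphism of the rational Hodge structure.*
2. *This Hodge structure is $\operatorname{Pic}(X)_{\mathbb Q}\oplus U_B$, where $\operatorname{Pic}(X)\otimes\mathbb Q_\ell=H_1$ and $U_B\otimes\mathbb Q_\ell=U$.*
3. *The surface $\mathcal X_{\mathbb C}$ has CM.*

*Proof.* Write $R=R_X=W[[t_1,\dots,t_r]]$, and let $\mathcal U$ be the universal deformation. By (a), there is a second deformation of $X$ over $R$, joined to $\mathcal U$ by a chain of correspondences that specializes to $\gamma$. This deformation is $\theta^*\mathcal U$ for a local $W$-endomorphism $\theta$ of $R$. Put
$$B=R/(\theta(t_1)-t_1,\dots,\theta(t_r)-t_r).$$
Over $B$ the two deformations coincide, so $\gamma$ extends to a chain of correspondences from $\mathcal U_B$ to itself. By Krull's theorem, $\dim B\ge1$.

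We claim that $\dim B/pB=0$. Suppose not. Normalizing a one-dimensional integral quotient of $B/pB$ gives a local homomorphism $B\to k[[t]]$ whose image is not contained in $k[[t^p]]$. The chain acts on the crystalline cohomology of the family over $k[[t]]$, and we check the hypotheses of Proposition 2.2.

The characteristic polynomial of this action is horizontal, hence constant, and can be computed on $X$. Let $\pi$ be the projector onto the generalized eigenspace of $F$ for the eigenvalue $1$. It is given by the same rational polynomial in $F$ in every cohomology theory, so the traces of $\gamma^n\pi$ and $\gamma^n(1-\pi)$ are rational and independent of the theory. Hence $P_1,P_2\in\mathbb Q[x]$, and they are also the characteristic polynomials of $\gamma$ on the image and kernel of $\pi$ in crystalline cohomology. So $\ker P_1(\gamma)$ is the image of $\pi$ at $t=0$, and has only the slope $1$ there. Proposition 2.2 now gives a contradiction, which proves the claim.

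Thus $B$ is a finite $W$-algebra of dimension $1$. It therefore maps to $\mathcal O_E$ for some finite extension $E$ of $W[1/p]$. Let $\mathcal X$ be the pullback of $\mathcal U_B$. The chain of correspondences on $\mathcal X$ gives (1).

The rational Hodge structure is the direct sum of $N_B=\ker P_1(\gamma)$ and $U_B=\ker P_2(\gamma)$, whose $\ell$-adic realizations are $H_1$ and $U$. If $U_B$ were of type $(0,0)$, it would consist of divisor classes by the Lefschetz theorem. These specialize into $H_1$, so this is impossible, as $U\neq0$. Since $h^{2,0}=1$, it follows that $N_B$ is of type $(0,0)$. Hence $N_B$ consists of divisor classes. All line bundles on $X$ lift, so $N_B=\operatorname{Pic}(X)_{\mathbb Q}$. This proves (2).

The Mumford–Tate group acts trivially on $N_B$. On $U_B$ it commutes with $\gamma$, which has distinct eigenvalues. So it is commutative. ∎

**Corollary 5.2.** *Theorem 1.1 holds.*

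*Proof.* By Corollary 4.3(2) and Theorem 5.1, there is a polarized lifting $\mathcal X$ over some $\mathcal O_E$ with CM. The moduli stack of primitively polarized K3 surfaces of degree $\xi^2$ is a Deligne–Mumford stack of finite type over $\mathbb Z$ [Ri, §4.3]. After an unramified extension of $E$, the lifting comes from a homomorphism $A\to\mathcal O_E$, where $\operatorname{Spec}A$ is an étale chart.

A K3 surface with CM is defined over $\overline{\mathbb Q}$ [PS, Theorem 4]. So the image of $A$ generates a number field $L\subset E$. Adjoin to $L$ the roots of unity in $E$. Then the induced place $v$ of $L$ has the same residue field as $E$, and $A$ maps into $L\cap\mathcal O_E=\mathcal O_{L,(v)}$. The resulting surface over $\mathcal O_{L,(v)}$ is a CM lifting, because every embedding $L\hookrightarrow\mathbb C$ extends to $E$. ∎

## 6. The Tate conjecture for the square

We first recall the standard reduction to one prime and a larger field.

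**Lemma 6.1.** *Let $V$ be smooth and projective over $\mathbb F_q$. Suppose that, for one prime $\ell\ne p$ and one finite extension of $\mathbb F_q$, Frobenius is semisimple and the $\ell$-adic Tate conjecture holds in all degrees. Then all $\ell'$-adic and crystalline cycle class maps of $V$ over $\mathbb F_q$ are surjective.*

*Proof.* Surjectivity descends along finite extensions by pushing cycles forward. So we may assume that the hypothesis holds over $\mathbb F_q$.

Let $d$ be the multiplicity of the Frobenius eigenvalue $1$ on $H^{2i}(V_k,\mathbb Q_\ell(i))$. By semisimplicity, Poincaré duality is perfect on the invariants. So there are $d$ cycles of codimension $i$ and $d$ cycles of complementary codimension with invertible intersection matrix. The first $d$ cycles therefore have independent classes in every cohomology theory.

By [KM], the target of each cycle class map has dimension at most $d$. In the crystalline case we use that $\mathbb Q_p$-independent solutions of $\varphi x=p^ix$ are independent over $W[1/p]$. ∎

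*Proof of Theorem 1.3.* Frobenius is semisimple on the cohomology of $X\times X$, so we may apply Lemma 6.1.

If $X$ is supersingular, the Tate conjecture for divisors ([Ma], [Ch], [MP], and [KMP] with its erratum) shows that $H$ is spanned by divisor classes after a finite extension. Then all the cohomology of $X\times X$ is algebraic.

Suppose that $X$ has finite height, and choose $\mathbb F_q$ and $\ell$ as in Section 3.1. By Theorem 5.1(2), $H_1$ is spanned by divisor classes. By the Künneth formula, every Frobenius invariant class on $X\times X$ is a sum of products of algebraic classes from the two factors and an element of
$$\bigoplus_{\alpha\ne1}\operatorname{End}(H_\alpha)\subset\operatorname{End}(H)=H\otimes H .$$
By Corollary 4.3(1), this subspace lies in the span of $\Gamma$, whose elements are induced by algebraic cycles. ∎

## 7. Liftings of K3 surfaces with actions of tori

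### 7.1. Kisin's algebraic group

Let $A$ be the Kuga–Satake abelian variety of $(X,\mathscr L)$ over $k$, as in [MP] and [KMP]. The group $I$ consists of the self-quasi-isogenies of $A$ that respect the $\ell'$-adic and crystalline tensors and the auxiliary special endomorphisms. It contains the scalars; put $\bar I=I/\mathbb G_m$. Let $P_{\ell'}$ be the primitive $\ell'$-adic cohomology of $X_k$. We use only three properties, which come directly from the construction.

**(I1)** $\bar I(\mathbb R)$ is compact, because $I$ preserves a polarization up to scalars.

**(I2)** For $\ell'\neq p$, the group $\bar I_{\mathbb Q_{\ell'}}$ embeds in $\mathrm{SO}(P_{\ell'})$ and commutes with a power of $F$.

**(I3)** Let $\mathcal X$ be a quasi-polarized lifting over $\mathcal O_E$, and fix $E\hookrightarrow\mathbb C$. Let $S\subset\mathrm{SO}(P_B)$ be the centralizer of the Mumford–Tate group. Then $S$ embeds in $\bar I$ over $\mathbb Q$, compatibly with the actions on all $P_{\ell'}$.

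For (I3), note that the preimage of $S$ in $\mathrm{GSpin}(P_B)$ centralizes the Hodge homomorphism. Indeed, the commutators are scalars of spinor norm $1$, and the Deligne torus is connected. So this preimage acts by quasi-isogenies on the Kuga–Satake variety of $\mathcal X_{\mathbb C}$, preserving the tensors and the special endomorphisms. That variety has reduction $A$, and the structures on $A$ are by definition obtained from it.

### 7.2. Proof of Theorem 1.5

In Section 3.1, choose $\ell$ so that $T$ splits over $\mathbb Q_\ell$. Let $\bar T$ be the image of $T$ in $\bar I$. For $\gamma\in\Gamma$, let $\gamma_U$ be its component in $C$. Since $\mathrm O(\Lambda_1)$ is compact, the group $\Gamma_U$ of these components is discrete and cocompact in $C$. We shall find a regular $\delta\in\Gamma$ with $\delta_U\in\bar T(\mathbb Q)$.

*Step 1. The elements $\gamma_U$ with $\gamma$ regular are Zariski dense in $C$.*

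As in [Ki] and [Y2], cocompactness implies that the Zariski closure of $\Gamma_U$ is parabolic [BT, Proposition 9.3]. By Corollary 4.3(1), it acts irreducibly on each $H_\alpha$ with $\alpha\ne1$. So it equals $C$.

Each $\gamma\in\Gamma$ fixes $\xi$, so it acts with finite order on $\operatorname{Pic}(X)$, which spans $H_1$. The roots of $P_1$ therefore lie in a fixed finite set. Hence $\gamma$ is regular whenever $\gamma_U$ lies in a certain nonempty Zariski open subset of $C$.

*Step 2. There is a normal $\mathbb Q$-subgroup $J\subset\bar I$ with $J_{\mathbb Q_\ell}=C$.*

For regular $\gamma$, Theorem 5.1 realizes $\gamma_U$ as a rational Hodge isometry of determinant $1$ on a lifting. So $\gamma_U\in\bar I(\mathbb Q)$ by (I3). Let $J$ be the Zariski closure of the group these elements generate. By Step 1, $J_{\mathbb Q_\ell}=C$. By (I2), $\bar I_{\mathbb Q_\ell}\subset\mathrm{SO}(P_\ell\cap H_1)\times C$, so $J$ is normal. Consequently $T'=(\bar T\cap J)^\circ$ is a maximal torus of $J$.

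*Step 3. The group $\Gamma_U$ has finite index in an $\{\ell\}$-arithmetic subgroup of $J(\mathbb Q)$.*

Let $\mathcal O\subset\operatorname{End}(U)$ be the $\mathbb Z[1/\ell]$-span of $\Gamma_U$. By Corollary 4.3(1), it spans $\bigoplus_{\alpha\ne1}\operatorname{End}(H_\alpha)$ over $\mathbb Q_\ell$, and the trace form on this algebra is nondegenerate. Traces of elements of $\mathcal O$ lie in $\mathbb Z[1/\ell]$, because each $\gamma$ is induced by a $\mathbb Z[1/\ell]$-cycle and acts integrally on $\operatorname{Pic}(X)$. So $\mathcal O$ is a free $\mathbb Z[1/\ell]$-form of this algebra.

Left multiplication is a faithful representation of $J_{\mathbb Q_\ell}$ on $\mathcal O\otimes\mathbb Q_\ell$. It is defined over $\mathbb Q$, since a Zariski dense subset of $J(\mathbb Q)$ preserves $\mathcal O\otimes\mathbb Q$. Thus
$$\Gamma_U\subset\Gamma^+:=\{x\in J(\mathbb Q):x\mathcal O=\mathcal O\}.$$
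By (I1), $\Gamma^+$ is discrete in $C$. As $\Gamma_U$ is cocompact, it has finite index in $\Gamma^+$.

*Step 4. Construction of the lifting.*

The torus $T'$ is compact over $\mathbb R$ and split over $\mathbb Q_\ell$. By Dirichlet's unit theorem for tori [PR, §5.4], $T'(\mathbb Q)\cap\Gamma^+$ is cocompact in $T'(\mathbb Q_\ell)$. The weights of $T'$ on $U$ are distinct and nontrivial. So $T'(\mathbb Q)\cap\Gamma^+$ contains an element whose eigenvalues on $U$ have distinct nonzero valuations. By Step 3, a power of it equals $\delta_U$ for some $\delta\in\Gamma$, and $\delta$ is regular.

Let $\mathcal X$ be the lifting that Theorem 5.1 attaches to $\delta$. It has CM. The bundle $\mathscr L$ extends to it and remains primitive, big and nef on the generic fiber. Base change to the compositum $E'$ of $E$ and $W(k)[1/p]$, and fix any embedding $E'\hookrightarrow\mathbb C$.

Over $\mathbb Q_\ell$, the Mumford–Tate group is trivial on $P_\ell\cap H_1$. On $U$, both it and $\bar T$ commute with $\delta_U$, whose centralizer in $\mathrm{GL}(U)$ is commutative. So $\bar T$ centralizes the Mumford–Tate group, and hence lies in the subgroup $S\subset\bar I$ of (I3). The composite
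$$T\to\bar T\subset S\subset\mathrm{SO}(P_B)$$
has properties (2), (3) and (4). ∎
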